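\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}{\mathfrak{c}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Aspherical neighborhoods on arithmetic surfaces\\ via Kummer towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of H\"ubner's theorem on \'etale $K(\pi,1)$
neighborhoods on arithmetic surfaces over a $p$-adic base. Points of the
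special fiber have small neighborhoods which are finite over the
multiplicative group. Over the strict henselization of the base, roots of the
coordinate kill their cohomology in degrees at least two.
\end{abstract}

\section{Introduction}

A smooth complex variety is covered by Zariski open subsets whose higher
homotopy groups vanish. Artin constructed them as iterated elementary
fibrations (\cite{SGA4}, Exp.~XI), and Friedlander \cite{Fri} obtained an
$\ell$-completed analogue in positive characteristic. Over a ring of integers
such fibrations are in general not available. Arithmetic curves were treated by
Schmidt \cite{Sch10}, and semistable surfaces over $p$-adic rings of integers in
the dissertation \cite{Diss}. H\"ubner \cite{Hub} settled the case of normal
surfaces over a $p$-adic base. The purpose of this article is to give a simpler
proof of her theorem.

Let $\mc$ be a full class of finite groups, that is, a class closed under
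subgroups, quotients and extensions. Let $\mN(\mc)$ be the set of orders of its
members. A scheme is \emph{$K(\pi,1)$ with respect to $\mc$} if the higher
homotopy groups of its $\mc$-completed \'etale homotopy type vanish. An
\emph{arithmetic surface} over $B$ is an integral normal two-dimensional scheme,
flat and of finite type over $B$, whose generic fiber is a geometrically
connected curve.

\begin{theorem}[\cite{Hub}, Theorem~1.1]\label{main}
Let $K$ be the completion of an algebraic extension of $\mQ_p$ of finite
ramification index, and put $B=\Spec\mO_K$. Let $\mc$ be a full class with
$p\notin\mN(\mc)$, and suppose that $K(\mu_\ell)|K$ is a $\mc$-extension for all
but finitely many primes $\ell\in\mN(\mc)$. Then, at every geometric point of an
arithmetic surface $Y/B$, the \'etale neighborhoods which are $K(\pi,1)$ with
respect to $\mc$ form a basis.
\end{theorem}

A \emph{$\mc$-covering} is a connected finite \'etale covering dominated by a
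Galois covering with group in $\mc$. We use homotopy theory only through the
following standard criterion (\cite{AM}, Theorem~4.3; compare \cite{Sch07},
Proposition~2.1), which is also the working definition in \cite{Hub}.

\begin{proposition}\label{criterion}
A connected normal noetherian scheme $U$ is $K(\pi,1)$ with respect to $\mc$ if
and only if, for every $\mc$-covering $U'\to U$, every prime $\ell\in\mN(\mc)$
and every $i\ge2$, each class in $H^i(U',\mZ/\ell\mZ)$ vanishes on some
$\mc$-covering of $U'$.
\end{proposition}

The proof in \cite{Hub} constructs neighborhoods whose boundary components can
be ramified independently of each other. This uses the theorems of
Mordell--Weil--N\'eron and Bertini. It then follows cohomology classes through a
category of desingularized coverings, which requires the logarithmic Abhyankar
lemma, the structure of Hirzebruch--Jung singularities and intersection theory.
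None of these appears below. We retain resolution of singularities for surfaces,
absolute purity and proper base change.

Our neighborhoods $U$ are only required to admit a finite morphism
$t\colon U\to\mG_{m,B}$, with no condition on its ramification. This property is
easy to arrange (Section~\ref{neighborhoods}), and it passes at once to every
finite covering. Over a strictly henselian base, consider the
$\mZ_\ell$-covering $U_\infty\to U$ given by the $\ell$-power roots of $t$, and
let $\gamma$ generate its group. For $i\ge2$ the operator $\gamma-1$ on
$H^i(U_\infty,\mZ/\ell\mZ)$ is surjective, because $U$ has no cohomology above
degree two. It is also nilpotent, because $t$ has a zero or a pole along every
boundary component and is nonconstant on every component of the special fiber
of $U$. Hence this cohomology group is zero
(Sections~\ref{setup}--\ref{killing}). The coverings in the tower are never
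compactified. In Section~\ref{result} we descend to $B$ and deduce
Theorem~\ref{main} from a version for Zariski neighborhoods.

Several ideas come from earlier work. Combining purity with Kummer coverings,
and the condition on the residue field in Section~\ref{result}, are taken from
\cite{Hub}. Achinger \cite{Ach} used finite morphisms, in his case \'etale on
generic fibers, to find neighborhoods with aspherical generic fiber.
Sequence~\eqref{wang} is the analogue of Milnor's sequence for infinite cyclic
coverings \cite{Mil}. The nilpotence argument is modeled on Grothendieck's
geometric proof of the monodromy theorem (\cite{SGA7}, Exp.~I) and on
Beilinson's comparison of $j_!$ with $j_*$ \cite{Bei}. The construction of $t$
adapts the usual method for contracting components of a relative curve
(\cite{BLR}, \S6.7, and \cite{Schr}; see \cite{Kai} for a similar use).

\section{Setup and notation}\label{setup}

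From now on $B=\Spec R$, where $R$ is an excellent henselian discrete valuation
ring with quotient field $K$ and residue field $k$. Its strict henselization
$R^{\sh}$ is again excellent (\cite{Gre}; this is automatic in characteristic
zero). A subscript $s$ denotes the special fiber.

By a \emph{$B$-curve} we mean an integral normal scheme, flat and of finite type
over $B$, with one-dimensional generic fiber. Its special fiber is empty or of
pure dimension one. Arithmetic surfaces are $B$-curves, and so are connected
schemes which are \'etale and of finite type over a $B$-curve.

Let $\ell$ be a prime invertible in $R$ and put $\Lambda=\mZ/\ell\mZ$. The
\emph{Kummer tower} of a unit $t$ on an affine $B$-scheme $U$ is
\[
 U_n=\Spec \mO(U)[z_n]/(z_n^{\ell^n}-t),\qquad U_\infty=\varprojlim_n U_n,
\]
with $z_n=z_{n+1}^\ell$. We freely use that \'etale cohomology commutes with such
limits of schemes and with filtered colimits of sheaves.

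\begin{theorem}\label{tower}
Suppose that $R$ is strictly henselian. Let $U$ be a $B$-curve and
$t\colon U\to\mG_{m,B}$ a finite $B$-morphism. Then $H^i(U_\infty,\Lambda)=0$
for $i\ge2$.
\end{theorem}

We keep these hypotheses until the end of Section~\ref{killing}. The morphism
$U_\infty\to U$ is a torsor under
$\Gamma=\varprojlim\mu_{\ell^n}(R)\cong\mZ_\ell$. Fix a topological generator
$\gamma$ of $\Gamma$, use it to trivialize all Tate twists, and put $T=\gamma-1$.
Since $T^{\ell^m}=\gamma^{\ell^m}-1$ in $\Lambda[\Gamma]$, a power of $T$ kills
any $\Lambda[\Gamma]$-module on which an open subgroup of $\Gamma$ acts
trivially.

Let $\mL=\varinjlim_n(U_n\to U)_*\Lambda$, so that
$H^i(U_\infty,\Lambda)=H^i(U,\mL)$. The group $\Gamma$ acts on the sheaf $\mL$.
Each stalk is isomorphic to the module $M$ of locally constant functions
$\Gamma\to\Lambda$, with the action by translation. On this coinduced module $T$
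has kernel $H^0(\Gamma,M)=\Lambda$ and cokernel $H^1(\Gamma,M)=0$. We obtain an
exact sequence
\begin{equation}\label{wang}
 0\longrightarrow\Lambda\longrightarrow\mL\overset{T}{\longrightarrow}\mL
 \longrightarrow0 .
\end{equation}

To compactify $U$ we use resolution of singularities in the following form
(\cite{Lip}; \cite{CJS}, Theorem~0.1 and Corollary~0.4). If $S$ is an excellent
integral scheme of dimension two and $W\subseteq S$ is a regular dense open
subscheme, there is a proper birational morphism $S'\to S$, an isomorphism over
$W$, such that $S'$ is regular and $S'-W$ is a simple normal crossings (snc)
divisor.

\begin{lemma}\label{compactification}
There is an open immersion $j\colon U\to X$ into a proper $B$-curve, with reduced
complement $D$, such that:
\begin{enumerate}
 \item[(i)] $X$ is regular along $D$, and $D$ is an snc divisor;
 \item[(ii)] $t$ has nonzero order along every irreducible component of $D$;
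 \item[(iii)] every connected component of $D$ contains a horizontal
 irreducible component.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the normalization of $\mP^1_B$ in the function field of $U$. It is
finite over $\mP^1_B$, and $U$ is the preimage of $\mG_{m,B}$. The complement
$S-U$ is the support of a Cartier divisor and is finite over $B$, so it is a
union of horizontal prime divisors. Remove from $S$ the finitely many singular
points of $U$, apply resolution with $W$ the regular locus of $U$, and glue these
points back in. This yields $X\to S$ satisfying (i). Property (ii) holds because
$D$ is the preimage of $\{0,\infty\}$ under $X\to\mP^1_B$.

A vertical component of $D$ is contracted to a point $x\in S-U$. The fiber of
$X\to S$ over $x$ lies in $D$ and is connected by Zariski's main theorem. It
meets the strict transform of any component of $S-U$ through $x$. This proves
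(iii).
\end{proof}

\section{Two consequences of absolute purity}\label{purity}

We use Gabber's purity theorem in the following two forms (\cite{Fuj};
\cite{ILO}, Exp.~XVI, 3.1.1 and 3.1.4). All schemes are over $B$.
\begin{enumerate}
 \item[(P1)] If $C$ is a regular divisor on a noetherian scheme $W$ which is
 regular in a neighborhood of $C$, then
 $H^{i+1}_C(W,\Lambda)\cong H^{i-1}(C,\Lambda)$.
 \item[(P2)] If $t_1,\dots,t_r$ are part of a regular system of parameters of a
 strictly henselian regular local ring $A$, then
 $H^*(\Spec A[1/t_1\cdots t_r],\Lambda)$ is the exterior algebra on the Kummer
 classes of $t_1,\dots,t_r$.
\end{enumerate}
Fix $(X,D)$ as in Lemma~\ref{compactification}. The first consequence is a
special case of Gabber's affine Lefschetz theorem (\cite{ILO}, Exp.~XV), but it
is easily proved directly.

\begin{lemma}\label{degreethree}
We have $H^i(U,\Lambda)=0$ for $i\ge3$.
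\end{lemma}

\begin{proof}
By Lemma~\ref{compactification}(iii) we can number the irreducible components
$D_1,\dots,D_m$ of $D$ so that each vertical one meets an earlier one. Put
\[
 X_\nu=X-(D_1\cup\dots\cup D_\nu),\qquad C_\nu=D_\nu\cap X_{\nu-1}.
\]
If $D_\nu$ is vertical, then $C_\nu$ is an affine curve over the separably closed
field $k$. If $D_\nu$ is horizontal, then $C_\nu$ is the spectrum of a strictly
henselian discrete valuation ring or of its quotient field. In all cases
$H^q(C_\nu,\Lambda)=0$ for $q\ge2$. By (P1) there are exact sequences
\[
 H^i(X_{\nu-1},\Lambda)\longrightarrow H^i(X_\nu,\Lambda)\longrightarrow
 H^{i-1}(C_\nu,\Lambda).
\]
Hence $H^i(X,\Lambda)\to H^i(U,\Lambda)$ is surjective for $i\ge3$. In these
degrees proper base change gives $H^i(X,\Lambda)=H^i(X_s,\Lambda)=0$.
\end{proof}

\begin{lemma}\label{boundary}
An open subgroup of $\Gamma$ acts trivially on the sheaves $(R^qj_*\mL)|_D$ for
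all $q\ge0$.
\end{lemma}

\begin{proof}
Let $a\ne0$ be the product of the orders of $t$ along the components of $D$. We
show that the open subgroup $\Gamma^a$ of $a$-th powers acts trivially on every
stalk. Let $A$ be the strict henselization of $X$ at a geometric point of $D$,
and let $t_1,\dots,t_r\in A$ be equations for the components of $D$ through this
point. The stalk is $H^q(V,\mL)$, where $V=\Spec A[1/t_1\cdots t_r]$. We have
\[
 t=u\,t_1^{a_1}\cdots t_r^{a_r},\qquad u\in A^\times,\quad r\ge1,\quad
 a_\nu\mid a .
\]

Let $\widetilde V\to V$ be the torsor under $G=\Gamma\times\dots\times\Gamma$
($r$ factors) obtained by adjoining compatible $\ell$-power roots of
$t_1,\dots,t_r$. Each ring $A[t_1^{1/\ell^n},\dots,t_r^{1/\ell^n}]$ is strictly
henselian and regular, and the $t_\nu^{1/\ell^n}$ are part of a regular system of
parameters. Their Kummer classes vanish at the next level. By (P2) it follows
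that $H^0(\widetilde V,\Lambda)=\Lambda$ and $H^q(\widetilde V,\Lambda)=0$ for
$q>0$.

The unit $u$ has compatible $\ell$-power roots in $A$. Thus the $\Gamma$-torsor
$U_\infty\times_UV$ is induced from $\widetilde V$ by
\[
 \chi\colon G\to\Gamma,\qquad(g_1,\dots,g_r)\mapsto g_1^{a_1}\cdots g_r^{a_r}.
\]
In particular $\mL$ is constant on $\widetilde V$. The Hochschild--Serre spectral
sequence gives a $\Gamma$-equivariant isomorphism $H^q(V,\mL)\cong H^q(G,M)$,
where $G$ acts on $M$ through $\chi$. The action of a central element of a group
on a module induces the identity on cohomology. As $G$ is abelian, $\chi(G)$ acts
trivially on $H^q(G,M)$, and $\chi(G)$ contains $\Gamma^a$.
\end{proof}

\section{Killing cohomology in the Kummer tower}\label{killing}

It remains to control the contribution of the special fiber of $U$.

\begin{lemma}\label{interior}
For $i\ge2$ an open subgroup of $\Gamma$ acts trivially on $H^i(X,j_!\mL)$.
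\end{lemma}

\begin{proof}
By proper base change,
\[
 H^i(X,j_!\mL)=\varinjlim_n H^i_c(U_{n,s},\Lambda).
\]
Each $U_{n,s}$ is a curve over the separably closed field $k$. So the groups on
the right vanish for $i\ge3$, and the trace maps identify
$H^2_c(U_{n,s},\Lambda)$ with the permutation module on the irreducible
components of $U_{n,s}$.

Suppose that $\mO(U)$ is generated by $d$ elements as a module over
$R[t^{\pm1}]$. The morphism $z_n\colon U_{n,s}\to\mG_{m,k}$ is a base change of
$t$. It is therefore finite, and its fibers have at most $d$ points. Every
irreducible component of $U_{n,s}$ dominates $\mG_{m,k}$, so there are at most
$d$ components. Hence the subgroup of $d!$-th powers in $\Gamma$ acts trivially
for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tower}]
Let $i\ge2$ and consider the $\Gamma$-equivariant exact sequence
\[
 H^i(X,j_!\mL)\longrightarrow H^i(U,\mL)\longrightarrow
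 H^i\big(D,(Rj_*\mL)|_D\big).
\]
A power of $T$ kills the left term by Lemma~\ref{interior}. The right term has a
finite filtration whose graded pieces are subquotients of the groups
$H^{i-q}(D,(R^qj_*\mL)|_D)$, $0\le q\le i$. By Lemma~\ref{boundary} it is killed
by a power of $T$ as well. Thus $T$ is nilpotent on $H^i(U,\mL)$.

On the other hand, \eqref{wang} and Lemma~\ref{degreethree} give an exact
sequence
\[
 H^i(U,\mL)\overset{T}{\longrightarrow}H^i(U,\mL)\longrightarrow
 H^{i+1}(U,\Lambda)=0 .
\]
So $T$ is both surjective and nilpotent, and $H^i(U,\mL)=0$.
\end{proof}

\section{Neighborhoods finite over the multiplicative group}
\label{neighborhoods}

We no longer assume that $k$ is separably closed.

\begin{proposition}\label{finite}
Let $Y$ be an affine $B$-curve and $y\in Y_s$. Then $y$ has an open neighborhood
$U\subseteq Y$ which admits a finite $B$-morphism $t\colon U\to\mG_{m,B}$.
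\end{proposition}

\begin{proof}
Replacing $y$ by a specialization, we may assume that it is closed. Embed $Y$ as
an open subscheme in a projective $B$-scheme $\bar Y$, and let $\mI$ be the ideal
sheaf of the reduced complement.

By prime avoidance there is $g\in\mO(Y)$ which vanishes at $y$ but at no generic
point of $Y_s$. Its zero scheme is quasi-finite over $B$ at $y$. Since $R$ is
henselian, this zero scheme has an open and closed subscheme $P$ which is finite
over $B$ and local with closed point $y$ (\cite{EGA}, 18.5.11). Being finite over
$B$, the scheme $P$ is closed in $\bar Y$. It is therefore an effective Cartier
divisor on $\bar Y$ disjoint from $\bar Y-Y$, and we have exact sequences
\[
 0\longrightarrow\mI((n-1)P)\longrightarrow\mI(nP)\longrightarrow
 \mO(nP)|_P\longrightarrow0 .
\]
As $P$ is affine, the maps $H^1(\bar Y,\mI((n-1)P))\to H^1(\bar Y,\mI(nP))$ are
surjective. As $H^1(\bar Y,\mI)$ is a noetherian $R$-module, they are bijective
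for large $n$. For such an $n$, a generator of the trivial line bundle
$\mO(nP)|_P$ lifts to a global section $\sigma$ of $\mI(nP)\subseteq\mO(nP)$.

Let $\tau$ be the canonical section of $\mO(nP)$, which vanishes exactly on $P$.
Then $\sigma$ and $\tau$ have no common zero and define a proper morphism
\[
 t=\frac{\sigma}{\sigma+\tau}\colon\ \bar Y\longrightarrow\mP^1_B .
\]
It takes the value $0$ on $\bar Y-Y$ and the value $1$ at $y$. Hence
$U=t^{-1}(\mG_{m,B})$ satisfies $y\in U\subseteq Y$. It is affine, being the
nonvanishing locus of the section $\sigma(\sigma+\tau)$ on the affine scheme $Y$.
So $U\to\mG_{m,B}$ is proper and affine, hence finite.
\end{proof}

\section{The main result}\label{result}

Let $k(\mc)$ be the maximal pro-$\mc$ Galois extension of $k$, and let
$B(\mc)\to B$ be the corresponding pro-\'etale covering. Put
$G_k=\Gal(k^{\sep}|k)$ and $H=\Gal(k^{\sep}|k(\mc))$.

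\begin{theorem}\label{zariski}
Let $B$ be the spectrum of an excellent henselian discrete valuation ring with
residue field $k$, and let $\mc$ be a full class. Assume that every prime
$\ell\in\mN(\mc)$ satisfies:
\begin{enumerate}
 \item[(a)] $\ell$ is invertible in $k$ and $\mu_\ell\subseteq k(\mc)$;
 \item[(b)] $H^q(H,N)=0$ for all $q\ge1$ and all finite $G_k$-modules $N$ killed
 by $\ell$.
\end{enumerate}
Then every point $y$ of a $B$-curve $Y$ has a basis of Zariski neighborhoods
which are $K(\pi,1)$ with respect to $\mc$.
\end{theorem}

Condition (b) says that $G_k$ is strongly $\mc$-good, a standing assumption of
\cite{Hub}, Section~3. So we also recover the $K(\pi,1)$ assertion of
\cite{Hub}, Theorem~10.1, under the standing assumptions made there.

\begin{proof}
We may assume that $Y$ is affine, and it suffices to find one such neighborhood.
If $y\in Y_s$, take $(U,t)$ from Proposition~\ref{finite}. Otherwise let $U$ be
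the generic fiber of $Y$ and let $t$ be a uniformizer of $R$.

We check the criterion of Proposition~\ref{criterion}. Let $U'\to U$ be a
$\mc$-covering, $\ell\in\mN(\mc)$ a prime and $i\ge2$. Form the Kummer tower of
$t$ on $U'$. We claim that
\begin{equation}\label{vanishing}
 H^i(U'_\infty\times_BB^{\sh},\Lambda)=0 .
\end{equation}
In the first case the connected components of $U'\times_BB^{\sh}$ are
$B^{\sh}$-curves finite over $\mG_m$, and Theorem~\ref{tower} applies. In the
second case $U'_\infty\times_BB^{\sh}$ is an affine curve over the field
$K^{\sh}(t^{1/\ell^\infty})$, whose absolute Galois group has order prime to
$\ell$. Its cohomology therefore injects into that of an affine curve over a
separably closed field, which vanishes in degree $i$.

For every $q$ the $G_k$-module $H^q(U'_\infty\times_BB^{\sh},\Lambda)$ is
discrete and killed by $\ell$, hence a union of finite submodules. By (b) the
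Hochschild--Serre spectral sequence for $B^{\sh}\to B(\mc)$ degenerates, and
\eqref{vanishing} gives
\[
 H^i(U'_\infty\times_BB(\mc),\Lambda)=0 .
\]
Thus any class in $H^i(U',\Lambda)$ vanishes on $U'_n\times_BB'$ for some $n$ and
some Galois $\mc$-covering $B'\to B$. The degree of
$k(\mu_{\ell^n})|k(\mu_\ell)$ is a power of $\ell$, so by (a) we may enlarge $B'$
to contain $\mu_{\ell^n}$. Then $U'_n\times_BB'\to U'$ is a torsor under the
group
\[
 \mu_{\ell^n}(B')\rtimes\Gal(B'|B)\in\mc .
\]
Any of its connected components is a $\mc$-covering of $U'$ on which the class
vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K'$ be obtained from $K$ by adjoining $\mu_\ell$ for the finitely many
primes $\ell\in\mN(\mc)$ for which $K(\mu_\ell)|K$ is not a $\mc$-extension.
Since $p\notin\mN(\mc)$, the scheme $B'=\Spec\mO_{K'}$ is finite \'etale over
$B$. The ring $\mO_{K'}$ is a complete discrete valuation ring, hence excellent
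and henselian.

For each prime $\ell\in\mN(\mc)$ the group $\Gal(K'(\mu_\ell)|K')$ is trivial or
embeds into a group in $\mc$. So (a) holds for $B'$. The residue field of $B'$ is
algebraic over $\mathbb{F}_p$. Its absolute Galois group is thus procyclic, and
$H$ is the product of the Sylow subgroups for the primes outside $\mN(\mc)$. So
(b) holds as well.

Now let $V\to Y$ be an affine \'etale neighborhood of a geometric point $\bar y$,
and lift $\bar y$ to $V\times_BB'$. The connected component containing the lift
is a $B'$-curve. By Theorem~\ref{zariski} it contains an open neighborhood of the
lift which is $K(\pi,1)$ with respect to $\mc$. This is an \'etale neighborhood
of $\bar y$ refining $V$.
\end{proof}

\end{document}
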